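\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\MM}{\mathbb{M}}
\renewcommand{\SS}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cris}{cris}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Crystalline cohomology and rational canonical form]{The crystalline cohomology of covers\\ via the rational canonical form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ with a cyclic $p$-Sylow subgroup act on a smooth projective curve $X$ over a perfect field of characteristic $p$. Using Yakovlev diagrams, Garnek proved that the genus and the ramification data determine the crystalline cohomology of $X$ as a $G$-module, and he computed this module for $G = \ZZ/p^n$. We deduce both theorems from their de Rham counterparts by a dimension count, which shows that isomorphisms modulo $p$ lift. We also give a short proof of the de Rham counterparts, due to Garnek and Kontogeorgis, so that the whole argument rests on classical results only.
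\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective curve over a perfect field $k$ of characteristic $p>0$, and let $W$ be the ring of Witt vectors of $k$. An action of a finite group $G$ on $X$ makes $H^1_{\cris}(X) := H^1_{\cris}(X/W)$ into a $W[G]$-module. It is free of rank $2g_X$ over $W$, and its reduction modulo $p$ is $H^1_{dR}(X)$.

When $p \nmid |G|$, the Chevalley--Weil formula expresses the cohomology of $X$ through the genus and the \emph{ramification data}: the stabilizers of points, their ramification filtrations and their fundamental characters. If $G$ has a cyclic $p$-Sylow subgroup, the same data still suffice. This was shown for $H^0(X,\Omega_X)$ by Bleher, Chinburg and Kontogeorgis \cite{BCK}, for $H^1_{dR}(X)$ by Garnek and Kontogeorgis \cite{GK}, and for $H^1_{\cris}(X)$ by Garnek \cite{Ga}. The purpose of this article is to give a simple proof of the last result.

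\begin{Theorem}[{\cite[Theorem 1.1]{Ga}}] \label{thm:main}
If $G$ has a cyclic $p$-Sylow subgroup, then the genus of $X$ and the ramification data of $X \to X/G$ determine the $W[G]$-module $H^1_{\cris}(X)$ up to isomorphism.
\end{Theorem}

We also recover the explicit formula for a cyclic group $F = \langle \sigma \rangle$ of order $p^n$. Let $F_i \subset F$ be the subgroup of order $p^i$. Let $\JJ_i$ be the kernel of the projection $W[F] \to W[F/F_i]$, and let $\SS_i$ be the preimage of $W \cdot \sum_{g \in F/F_i} g$ under this projection.

Consider an $F$-cover $\pi : X \to Y$ with branch set $B \subset Y(\ol k)$. Denote the ramification index over $Q \in Y(\ol k)$ by $p^{m_Q}$ and the upper jumps by $u_Q^{(1)} < \dots < u_Q^{(m_Q)}$, and set $u_Q^{(0)} := 1$. Choose $Q_0$ for which $m := m_{Q_0}$ is maximal, and define
\begin{equation} \label{eqn:MM}
\MM := W[F]^{2(g_Y-1)} \oplus \SS_m^2 \oplus \bigoplus_{\substack{Q \in B\\ Q \neq Q_0}} \JJ_{m_Q}^2 \oplus \bigoplus_{Q \in B} \bigoplus_{t=0}^{m_Q-1} \JJ_{m_Q-t}^{u_Q^{(t+1)} - u_Q^{(t)}}.
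\end{equation}
If $g_Y = 0$, the \'etale cover $X/F_m \to Y$ is trivial, so $\SS_m = W[F]$. The first two terms are then omitted.

\begin{Theorem}[{\cite[Theorem 1.2]{Ga}}] \label{thm:cyclic}
For every $F$-cover $X \to Y$ there is an isomorphism of $W[F]$-modules $H^1_{\cris}(X) \cong \MM$.
\end{Theorem}

As in \cite{Ga}, the starting point is the corresponding result modulo $p$.

\begin{Theorem}[{\cite[Main Theorem and Theorem 4.1]{GK}}] \label{thm:dR} \mbox{}
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:main}, the genus and the ramification data determine the $k[G]$-module $H^1_{dR}(X)$.
\item In the setting of Theorem~\ref{thm:cyclic}, $H^1_{dR}(X) \cong \MM \otimes_W k$ as $k[F]$-modules.
\end{enumerate}
\end{Theorem}

To pass from $k$ to $W$, Garnek extends Yakovlev's classification of $\ZZ_p[G]$-lattices to Witt vectors. He then identifies the Yakovlev diagram of $H^1_{\cris}(X)$ by induction on $n$, and concludes using trivial source modules. We replace these steps by one observation: formula \eqref{eqn:MM} is a \emph{rational canonical form} of $\sigma$ over $W$. The centralizer of a matrix in this form has the same dimension in characteristic $0$ and in characteristic $p$, and this forces isomorphisms modulo $p$ to lift. It remains only to compute the characteristic polynomial of $\sigma$, which the Riemann--Hurwitz formula does.

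Lifting by comparison of dimensions is an old device. It is Wasow's criterion for the similarity of holomorphic matrices \cite{Wa}, extended to integral domains by Ohm and Schneider \cite{OS}. Lattices whose endomorphisms modulo $p$ all lift are known as rigid lattices; see \cite[\S 1]{Ei}. Our contribution is to notice that the device applies to $H^1_{\cris}(X)$.

\subsection*{Outline of the paper}
Section~\ref{sec:notation} fixes conventions. Section~\ref{sec:chain} proves the lifting criterion, and Section~\ref{sec:JS} checks that it applies to $\MM$. Theorems~\ref{thm:main} and~\ref{thm:cyclic} follow in Section~\ref{sec:proofs}. A reader who accepts Theorem~\ref{thm:dR} may stop there. Section~\ref{sec:dR} proves that theorem too, which makes the article independent of both \cite{Ga} and \cite{GK}.

\section{Notation and preliminaries} \label{sec:notation}
Let $K$ be the fraction field of $W$. A \emph{$W[G]$-lattice} is a $W[G]$-module $E$ that is free of finite rank over $W$. We write $E_K := E \otimes_W K$ and $\ol E := E/pE$. For a subgroup $H \subset G$ put $N_H := \sum_{h \in H} h$. The quotient $E/E^H$ is torsion-free, so reduction gives an injection
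\begin{equation} \label{eqn:saturated}
E^H/pE^H \hookrightarrow \ol E^H.
\end{equation}

Curves are smooth, projective and geometrically connected. We take actions to be faithful. This loses nothing, since we may divide by the stabilizer of a general point. The ramification data consist of the $G$-set of points $P \in X(\ol k)$ with $G_P \neq 1$, the lower ramification filtration of each $G_P$, and the character $\theta_P$ of $G_P$ on $\mathfrak m_P/\mathfrak m_P^2$.

We call an object \emph{determined} if, up to isomorphism, it depends only on these data and on $g_X$. For $H \subset G$, the ramification data of $X \to X/H$ are determined, and so is $g_{X/H}$ by Riemann--Hurwitz. If $H$ is normal, the ramification data of $X/H \to X/G$ are also determined. Indeed, the filtrations are given by Herbrand's theorem \cite[IV, \S 3]{Se1}, and the fundamental character at the image of $P$ is $\theta_P^{|H_P|}$.

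An $H$-cover $\phi : X \to X/H$ induces a pullback $\phi^*$ and a trace $\phi_*$, both on $H^1_{\cris}$ and on $H^1_{dR}$. They are transposes under Poincar\'e duality and satisfy $\phi_*\phi^* = |H|$ and $\phi^*\phi_* = N_H$. Tensoring with $K$, we obtain
\begin{equation} \label{eqn:rank}
\rank_W H^1_{\cris}(X)^H = 2g_{X/H}.
\end{equation}

\section{Chain lattices} \label{sec:chain}
We identify $W[F]$ with $W[x]/(x^{p^n}-1)$ by sending $\sigma$ to $x$.

\begin{Definition}
A \textbf{chain lattice} is a $W[F]$-module isomorphic to $\bigoplus_{\nu=1}^r W[x]/(f_\nu)$, where the $f_\nu$ are monic and
\[
f_1 \mid f_2 \mid \dots \mid f_r \mid x^{p^n}-1.
\]
\end{Definition}

\begin{Proposition} \label{prop:lift}
Let $G$ be a finite group with $p$-Sylow subgroup $F = \langle \sigma \rangle$, and let $M$, $N$ be $W[G]$-lattices. Assume that:
\begin{enumerate}
\item the restriction of $N$ to $F$ is a chain lattice,
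\item $\sigma$ has the same characteristic polynomial on $M$ and on $N$,
\item $\ol M \cong \ol N$ as $k[G]$-modules.
\end{enumerate}
Then $M \cong N$ as $W[G]$-modules.
\end{Proposition}
\begin{proof}
Over any field $\kappa$, the space $\Hom_{\kappa[x]}(\kappa[x]/(f), \kappa[x]/(g))$ has dimension $\deg \gcd(f,g)$. Hence (1) gives, both for $\kappa = K$ and for $\kappa = k$,
\[
\dim_\kappa \Hom_{\kappa[F]}(N \otimes \kappa, N \otimes \kappa) = \sum_{\mu,\nu} \min(\deg f_\mu, \deg f_\nu).
\]
In both cases $M \otimes \kappa \cong N \otimes \kappa$ as $\kappa[F]$-modules. For $K$ this follows from (2), as $\sigma$ is semisimple, and for $k$ it follows from (3). Thus the lattice $E := \Hom_W(M,N)$ satisfies $\rank_W E^F = \dim_k \ol E^F$. By \eqref{eqn:saturated}, the map $E^F \to \ol E^F$ is onto.

A $k[G]$-isomorphism $\alpha : \ol M \to \ol N$ therefore lifts to a $W[F]$-linear map $\beta : M \to N$. Since $p \nmid [G:F]$, we may form
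\[
\frac{1}{[G:F]} \sum_{g \in G/F} g \beta g^{-1}.
\]
This map is $W[G]$-linear and reduces to $\alpha$. Its determinant is thus a unit, and it is an isomorphism.
\end{proof}

\section{The modules $\JJ_i$ and $\SS_i$} \label{sec:JS}
Let $\Phi_j$ be the cyclotomic polynomial of order $p^j$, so that $\Phi_0 = x-1$. For $j \ge 1$ the polynomial $\Phi_j(x+1)$ is Eisenstein over $W$. Hence $\Phi_j$ is irreducible over $K$, and $W[x]/(\Phi_j)$ is a discrete valuation ring. For $0 \le i \le n$ put
\[
a_i := \frac{x^{p^n}-1}{x^{p^{n-i}}-1} = \prod_{n-i < j \le n} \Phi_j.
\]

\begin{Lemma} \label{lem:JS}
We have $\JJ_i \cong W[x]/(a_i)$ and $\SS_i \cong W[x]/((x-1)a_i)$. The module $\MM$ is a chain lattice.
\end{Lemma}
\begin{proof}
By definition, $\JJ_i$ and $\SS_i$ are the ideals of $W[F]$ generated by $x^{p^{n-i}}-1$ and by $(x^{p^{n-i}}-1)/(x-1)$. If $x^{p^n}-1 = fg$ with $f$, $g$ monic, then the ideal generated by $g$ is isomorphic to $W[x]/(f)$. This gives the two isomorphisms. As $m_Q \le m$ for every $Q$, the polynomials attached to the summands of \eqref{eqn:MM} all occur in the chain
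\[
a_1 \mid a_2 \mid \dots \mid a_m \mid (x-1)a_m \mid x^{p^n}-1. \qedhere
\]
\end{proof}

In particular, $\sigma$ acts on $\ol \JJ_i$ and $\ol \SS_i$ by single Jordan blocks, of sizes $p^n - p^{n-i}$ and $p^n - p^{n-i}+1$. Theorem~\ref{thm:dR}~(2) is stated in \cite{GK} in terms of these blocks.

\section{Proofs of Theorems~\ref{thm:cyclic} and~\ref{thm:main}} \label{sec:proofs}

\begin{Lemma} \label{lem:charpoly}
For every $F$-cover $X \to Y$, the characteristic polynomials of $\sigma$ on $H^1_{\cris}(X)$ and on $\MM$ coincide.
\end{Lemma}
\begin{proof}
Write the first polynomial as $\prod_{j=0}^n \Phi_j^{r_j}$, and let $g_j$ be the genus of $X/F_{n-j}$. By \eqref{eqn:rank} we have $2g_j = \sum_{i \le j} r_i \deg \Phi_i$. In particular $r_0 = 2g_Y$. The Riemann--Hurwitz and conductor--discriminant formulas \cite[VI, \S\S 2--3]{Se1} give
\[
2g_j - 2 = \sum_{\psi} \Big( 2g_Y - 2 + \sum_{Q \in B} c_Q(\psi) \Big),
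\]
where $\psi$ runs over the complex characters of $F$ of order at most $p^j$. The conductor $c_Q(\psi)$ is $u_Q^{(t)}+1$ if the restriction of $\psi$ to the inertia group $F_{m_Q}$ has order $p^t > 1$, and it is $0$ if this restriction is trivial.

Fix $j \ge 1$ and put $t_Q := \max(m_Q - n + j, 0)$. There are $\deg \Phi_j$ characters of order $p^j$, and their restrictions to $F_{m_Q}$ have order $p^{t_Q}$. Comparing the two expressions for $2g_j - 2g_{j-1}$, we find
\[
r_j = 2g_Y - 2 + \sum_{Q \,:\, t_Q > 0} \big(u_Q^{(t_Q)} + 1\big).
\]

We now count the factors for $\MM$ using Lemma~\ref{lem:JS}. The factor $\Phi_0$ occurs $(2g_Y-2)+2 = r_0$ times. For $j \ge 1$, the factor $\Phi_j$ occurs once in each of $\JJ_i$ and $\SS_i$ if $i > n-j$, and otherwise not at all. Attribute the summand $\SS_m^2$ to $Q_0$. Then a point with $t_Q = 0$ contributes nothing, and a point with $t_Q > 0$ contributes
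\[
2 + \sum_{t=0}^{t_Q-1} \big(u_Q^{(t+1)} - u_Q^{(t)}\big) = u_Q^{(t_Q)} + 1.
\]
The term $W[F]^{2(g_Y-1)}$ contributes $2g_Y-2$, so the total is $r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Apply Proposition~\ref{prop:lift} with $G = F$, $M = H^1_{\cris}(X)$ and $N = \MM$. Its three hypotheses are Lemma~\ref{lem:JS}, Lemma~\ref{lem:charpoly} and Theorem~\ref{thm:dR}~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_1$, $X_2$ be curves with $G$-actions that have the same genus and the same ramification data. Let $F$ be a $p$-Sylow subgroup of $G$. The two covers $X_i \to X_i/F$ give the same module $\MM$. By Theorem~\ref{thm:cyclic}, both $H^1_{\cris}(X_1)$ and $H^1_{\cris}(X_2)$ restrict to this chain lattice. Their reductions are isomorphic $k[G]$-modules by Theorem~\ref{thm:dR}~(1). By Proposition~\ref{prop:lift}, they are isomorphic $W[G]$-modules.
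\end{proof}

\section{The de Rham cohomology -- proof of Theorem~\ref{thm:dR}} \label{sec:dR}
We keep the plan of \cite{GK}: reduce to a normal $p$-Sylow subgroup, compute invariants, count Jordan blocks, and induct along $X \to X/F_1$. Two steps are shortened. In \cite{GK} the $F_1$-invariants and the trace are studied through the Hodge filtration, using \cite{Ga2} and the structure of $H^0(X,\Omega_X)$. Here Lemma~\ref{lem:invariants} handles both. Also, a second induction in \cite{GK}, over subgroups of $F$, is replaced by the fact that $W[x]/(\Phi_n)$ is a discrete valuation ring. From Section~\ref{sec:proofs} we use only Lemma~\ref{lem:charpoly}.

\subsection{Reductions}
By the Noether--Deuring theorem, two finite-dimensional $k[G]$-modules are isomorphic if they become so over $\ol k$. By Conlon's theorem, they are isomorphic if their restrictions to all subgroups $S \rtimes C$ are, where $S$ is a $p$-group and $C$ is cyclic of order prime to $p$ (see \cite[Lemma~3.2]{BCK}). We may therefore assume that $k = \ol k$ and $G = F \rtimes C$, with $C$ as above.

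Write $[U]$ for the class of a $k[C]$-module $U$ in the representation ring of $C$. We need two standard facts on finite-dimensional $k[G]$-modules.
\begin{itemize}
\item[(A)] On an indecomposable module $U$, the element $\sigma$ acts by a single Jordan block. The isomorphism class of $U$ depends only on $\dim U$ and on the character of $C$ on the socle $U^F$ (\cite[\S\S 5--6]{Al}, \cite[Remark~3.4]{BCK}).
\item[(B)] A module $U$ that is free over $k[F]$ is projective. Its isomorphism class therefore depends only on its composition factors, that is, on $[U]$ (\cite[\S 16.1]{Se2}).
\end{itemize}
From now on $M := H^1_{\cris}(X)$ and $V := \ol M = H^1_{dR}(X)$.

\subsection{$F_1$-invariants}
Assume that $n \ge 1$ and that the set $R$ of fixed points of $H := F_1 = \langle \tau \rangle$ is non-empty. Let $\phi : X \to X' := X/H$ be the quotient map, and let $\ell_P$ be its ramification jump at $P \in R$. Put
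\[
D := \sum_{P \in R} (\ell_P+1)\, \phi(P), \qquad V'(D) := \mathbb H^1\big(X', \mc O_{X'} \xrightarrow{d} \Omega_{X'}(D)\big).
\]
Define $\chi : C \to \mathbb F_p^\times$ by $c \tau c^{-1} = \tau^{\chi(c)}$.

\begin{Lemma} \label{lem:invariants}
There is an exact sequence of $k[C]$-modules
\[
0 \to \chi^{-1} \to V'(D) \to V^H \to 0.
\]
\end{Lemma}
\begin{proof}
Let $L := k(X)$ and $L' := k(X')$. Resolving $\mc O_X$ and $\Omega_X$ by rational sections and principal parts, we get $V = Z/\partial L$, where
\[
Z := \Big\{ (\omega, (f_P)) \in \Omega_L \oplus \bigoplus_{P \in X(k)} L/\mc O_P \;:\; \omega - df_P \in \Omega_{X,P} \text{ for all } P \Big\}
\]
and $\partial f := (df, (f)_P)$. The kernel of $\partial$ is $k$. Likewise $V'(D) = Z'/\partial L'$, where $Z'$ consists of the pairs $(\omega, (a_Q))$ on $X'$ with $\omega - da_Q \in \Omega_{X'}(D)_Q$ for all $Q$.

\smallskip
\noindent\textbf{Step I: an Artin--Schreier generator.}
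Expanding in a uniformizer at $P \in R$, we see that for $f \in L^\times$
\begin{equation} \label{eqn:jump}
v_P((\tau-1)f) \ge v_P(f) + \ell_P, \quad \text{with equality if } p \nmid v_P(f).
\end{equation}
By Artin--Schreier theory \cite[\S 3.7]{St} and weak approximation, $p \nmid \ell_P$ and there is $y \in L$ with $\tau y = y+1$ and $v_P(y) = -\ell_P$ for all $P \in R$. Replace $y$ by $|C|^{-1} \sum_{c \in C} \chi(c)\, cy$. We still have $\tau y = y+1$ and $v_P(y) \ge -\ell_P$, so $v_P(y) = -\ell_P$ by \eqref{eqn:jump}. In addition, now $cy = \chi(c)^{-1} y$ for $c \in C$.

The form $dy = -d(y^p-y)$ lies in $\Omega_{L'}$. It has a pole of order $\ell_P+1$ both at $P$ and at $Q = \phi(P)$. Hence $\Omega_{X'}(D)_Q = \mc O_Q\, dy$, and for $h \in L'$:
\begin{equation} \label{eqn:regular}
h\, dy \in \Omega_{X,P} \quad \Longrightarrow \quad h \in \mc O_Q \text{ and } hy \in \mc O_P.
\end{equation}

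\smallskip
\noindent\textbf{Step II: an isomorphism $Z' \cong Z^H$.}
Fix $P \in R$, write $Q := \phi(P)$ and $\ell := \ell_P$, and consider
\begin{align*}
A' &:= \{ (\omega, a) \in \Omega_{L'} \oplus L'/\mc O_Q : \omega - da \in \mc O_Q\, dy \},\\
A &:= \{ (\omega, f) \in \Omega_{L'} \oplus (L/\mc O_P)^H : \omega - df \in \Omega_{X,P} \}.
\end{align*}
We claim that the following rule defines a linear bijection $A' \to A$:
\[
\iota_P(\omega, a) := (\omega, a + hy), \qquad \text{where } \omega - da = h\, dy.
\]
By \eqref{eqn:regular}, the result does not depend on the representative of $a$. It lies in $A$, because $(\tau-1)(a+hy) = h \in \mc O_P$ and $\omega - d(a+hy) = -y\, dh$. The last form is regular at $P$, since $v_P(dh)$ is at least the different exponent $(p-1)(\ell+1)$.

The valuation $v_P$ is divisible by $p$ on $L'^\times$ and prime to $p$ on $L'^\times y$. So $a + hy \in \mc O_P$ implies $a \in \mc O_Q$, and $\iota_P$ is injective.

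We show that $(\omega,f) \in A$ is in the image by induction on the pole order $i$ of $f$. If $f = 0$, then $(\omega,0) = \iota_P(\omega,0)$ by \eqref{eqn:regular}. If $i > 0$ is divisible by $p$, we lower $i$ by subtracting $\iota_P(da,a) = (da,a)$ for a suitable $a \in L'$. Suppose that $p \nmid i$. Then $i \le \ell$ by \eqref{eqn:jump}, and
\[
-i-1 = v_P(df) = v_P(\omega) \equiv v_P(dy) = -\ell-1 \pmod p.
\]
Thus $\ell - i$ is a non-negative multiple of $p$. We lower $i$ by subtracting $\iota_P(h\,dy, 0) = (h\,dy, hy)$ for a suitable $h \in \mc O_Q$ with $v_P(h) = \ell - i$. This proves the claim.

Over a point $Q \notin \phi(R)$ the cover is \'etale. There we have $(\bigoplus_{P \mapsto Q} L/\mc O_P)^H = L'/\mc O_Q$, and the regularity conditions on $X$ and $X'$ agree. Since $\Omega_L^H = \Omega_{L'}$, these identifications and the maps $\iota_P$ combine to a bijection $\iota : Z' \to Z^H$. It satisfies $\iota(\partial a) = \partial a$ for $a \in L'$. It is $C$-equivariant, because $hy$ does not change when $y$ is multiplied by a non-zero constant.

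\smallskip
\noindent\textbf{Step III: the map $Z^H \to V^H$.}
The kernel of this map consists of the elements $\partial f$ with $(\tau-1)f \in k$, so it equals $\partial L' \oplus k\, \partial y$. The induced map $V'(D) \to V^H$ therefore has kernel isomorphic to $ky \cong \chi^{-1}$.

For surjectivity, let $z \in Z$ satisfy $(\tau-1)z = \partial f$. Then $\partial N_H f = 0$, so $N_H f$ is a constant. The component at a point $P \in R$ shows that $f \in (\tau-1)L + \mc O_P$, whence $N_H f \in N_H \mc O_P \subset \mathfrak m_P$. Thus $N_H f = 0$. By the additive form of Hilbert's Theorem~90, $f = (\tau-1)f_1$ for some $f_1 \in L$. Then $z - \partial f_1 \in Z^H$ represents the same class as $z$.
\end{proof}

\subsection{The induction}
We prove both parts of Theorem~\ref{thm:dR} by induction on $n$, with part (2) referring to $\pi : X \to Y := X/F$.

For $n = 0$ part (2) is trivial. By the Lefschetz formula, an element $c \neq 1$ of $C$ has trace $2 - \#X(k)^c$ on $M$. As $p \nmid |C|$, this gives part (1). Assume now that $n \ge 1$.

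\smallskip
\noindent\textbf{Case I: $\pi$ is \'etale.}
Put $V_Y := H^1_{dR}(Y)$ and $T_i := H^i(F,k)$. Each $T_i$ is one-dimensional. The Hochschild--Serre spectral sequence gives an exact sequence of $k[C]$-modules
\[
0 \to T_1 \to V_Y \xrightarrow{\pi^*} V^F \to T_2.
\]
By \eqref{eqn:saturated} and \eqref{eqn:rank} we have $\dim V^F \ge 2g_Y$. Hence the last map is onto, and $\sigma$ has exactly $2g_Y$ Jordan blocks on $V$.

By duality, $\pi_*$ has cokernel $T_1^\vee$. So $(\sigma-1)^{p^n-1} = N_F = \pi^*\pi_*$ has rank at least $2g_Y-2$ on $V$, with equality exactly when $T_1 \subset \im \pi_*$. Thus at least $2g_Y-2$ blocks have size $p^n$. Since $\dim V = p^n(2g_Y-2)+2$, the remaining two have size $1$. This is part (2). It also shows that equality holds above, so that
\[
[V^F] = [V_Y] - [T_1] + [T_2], \qquad [N_F V] = [V_Y] - [T_1] - [T_1^\vee].
\]
Both classes are determined, by the case $n = 0$ for $Y$. The first is the socle of $V$, and the second is the sum of the socles of the indecomposable summands of dimension $p^n$. Part (1) follows from (A).

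\smallskip
\noindent\textbf{Case II: $\pi$ is ramified.}
Now $H = F_1$ has a fixed point, so Lemma~\ref{lem:invariants} applies. The $k[G/H]$-module $V' := H^1_{dR}(X')$ is determined by induction. Since $H^1(X', \Omega_{X'}(D)) = 0$, we have an exact sequence
\[
0 \to V' \to V'(D) \to H^0\big(X', \Omega_{X'}(D)/\Omega_{X'}\big) \to H^2_{dR}(X') = k \to 0.
\]
Filtering the third term by pole order and using Lemma~\ref{lem:invariants}, we obtain
\begin{equation} \label{eqn:VH}
[V^H] = [V'] - [k] - [\chi^{-1}] + \sum_{P \in R/C} \, \sum_{i=0}^{\ell_P} \big[\Ind_{C_P}^C \theta_P^{-pi}\big].
\end{equation}
In particular $\dim V^H = 2g_{X'} - 2 + \deg D$, and the Riemann--Hurwitz formula for $\phi$ becomes
\[
\dim V = (p-1) \dim V^H + 2g_{X'}.
\]
The element $\tau$ has $\dim V^H$ Jordan blocks on $V$, each of size at most $p$. Hence at least $2g_{X'}$ of them have size $p$, and $N_H = (\tau-1)^{p-1}$ has rank at least $2g_{X'}$ on $V$. But $N_H = \phi^*\phi_*$ factors through $V'$, so $\phi_*$ is onto and $\phi^*$ is injective. With $\delta := p^n - p^{n-1}$, we get an isomorphism of $k[G]$-modules
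\begin{equation} \label{eqn:norm}
(\sigma-1)^\delta V = N_H V \cong V'.
\end{equation}

By \eqref{eqn:rank} and \eqref{eqn:norm}, $N_H$ has the same rank on $M_K$ and on $V$. So $M/N_H M$ has no $p$-torsion. It is a module over the discrete valuation ring $W[F]/(N_H) = W[x]/(\Phi_n)$, and is therefore free over that ring. Reducing modulo $p$, we see that $V/(\sigma-1)^\delta V$ is free over $k[x]/(x-1)^\delta$. In other words, \emph{every Jordan block of $\sigma$ on $V$ has size at least $\delta$}.

We prove (2). Since $m \ge 1$, the blocks of $\ol \MM$ also have size at least $\delta$. For $i \ge 1$, multiplication by $(\sigma-1)^\delta$ maps $k[F]$, $\ol \JJ_i$ and $\ol \SS_i$ onto copies of the modules $k[F/H]$, $\ol \JJ_{i-1}$ and $\ol \SS_{i-1}$ attached to the group $F/H$, as one sees from their dimensions. On the other hand, passing from $X \to Y$ to $X' \to Y$ lowers each positive $m_Q$ by one and removes the last upper jump. Hence $(\sigma-1)^\delta \ol \MM$ is the reduction of the module \eqref{eqn:MM} for $X' \to Y$, which is $V'$ by induction. By \eqref{eqn:norm}, $V$ and $\ol \MM$ have the same blocks of size greater than $\delta$. They have the same dimension by Lemma~\ref{lem:charpoly}, and so the same number of blocks of size $\delta$.

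Finally we prove (1). As $\delta \ge p^{n-1}$, the module $V^H = \ker (\sigma-1)^{p^{n-1}}$ is free over $k[F/H]$. It is thus determined, by \eqref{eqn:VH} and by (B) for the group $G/H$. Hence so is the socle $V^F$ of $V$. By \eqref{eqn:norm}, the indecomposable summands of $V$ of dimension $\delta + i > \delta$ correspond to those of $V'$ of dimension $i$, with the same socles. All other summands have dimension $\delta$, and their socles make up the rest of $V^F$. By (A), $V$ is determined. \qed

\end{document}
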